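# Global convergence of area preserving null mean curvature flow on black hole lightcones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an asymptotically flat null cone that satisfies the dominant energy condition and contains a trapped cross section. We prove that area preserving null mean curvature flow, started at any cross section of large area outside the trapped one, exists for all time and converges exponentially to a surface of constant spacetime mean curvature (STCMC) determined by the area alone. No smallness, symmetry or curvature assumption is made on the initial surface, and the cone need not be close to Schwarzschild. The limits foliate the cone near infinity in the Bondi rest frame, and they belong to a connected family of STCMC surfaces that ends at a marginally trapped surface. The energy condition cannot be dropped.

## 1 Introduction

Let $\Sigma$ be a closed spacelike surface in a four-dimensional spacetime $(\overline M,\overline g)$, with mean curvature vector $\vec{\mathcal H}$. Following Cederbaum–Sakovich [CS], we call $\mathcal H^2=\overline g(\vec{\mathcal H},\vec{\mathcal H})$ its *spacetime mean curvature*. The surface is *STCMC* if $\mathcal H^2$ is constant, and *trapped* if $\mathcal H^2<0$.

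Huisken–Yau [HY] used volume preserving mean curvature flow to foliate an asymptotically Schwarzschildean manifold near infinity by spheres of constant mean curvature. Kröncke–Wolff [KW1] found the counterpart on a null hypersurface $\mathcal N$ with generator $\underline L$ and expansion $\underline\theta>0$. They deform cross sections by *area preserving null mean curvature flow* (APNMCF),
$$
\frac{d}{dt}X=-\frac1{2\underline\theta}\Big(\mathcal H^2-\frac1{|\Sigma|}\int_\Sigma\mathcal H^2\,d\mu\Big)\underline L .\tag{1.1}
$$
On asymptotically Schwarzschildean lightcones they prove convergence within an a-priori class of surfaces very close to large centered spheres, and obtain an STCMC foliation. They conjecture that all large strictly stable STCMC surfaces are leaves, and in [KW2] they prove uniqueness in a larger a-priori class. In the strong field region, Roesch–Scheuer [RS] find marginally trapped surfaces by the unnormalized flow, and Lambert–Scheuer [LS] construct STCMC surfaces near a stable one.

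In the Minkowski lightcone, (1.1) is normalized Ricci flow [Wo1], so it converges from all initial data by the theorems of Hamilton [Ha] and Chow [Ch]. To our knowledge, nothing of this kind was known for a cone with non-zero mass. The behavior of general initial surfaces is left open in [KW1, Section 4] even for the Schwarzschild lightcone. We prove the following.

**Main Theorem.** *Let $\mathcal N$ be an asymptotically flat null cone along which the dominant energy condition holds, and let $S$ be a trapped cross section. Then there is $\rho_0$ with the following properties.*

1. *For every smooth cross section outside $S$ with area radius $\rho\ge\rho_0$, the solution of APNMCF exists for all time. It converges smoothly and exponentially to an STCMC surface $\Sigma_\rho$ that depends only on $\rho$.*
2. *The surfaces $\Sigma_\rho$ are strictly stable and foliate $\mathcal N$ near infinity. They are asymptotically round in the Bondi rest frame, and their Hawking energy tends to the Bondi mass.*
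3. *They belong to a connected family of STCMC cross sections whose closure contains a marginally trapped surface $\Sigma_*$. In particular, every area larger than $|\Sigma_*|$ is attained by an STCMC cross section.*

The precise statements are Theorems 4.1, 5.1 and 5.3. The asymptotics (Definition 2.2) allow arbitrary shear and mass aspect at infinity. The initial surface may enter the strong field region and may have any number of long spikes. No such theorem can be expected for the Riemannian flow, where necks can pinch off.

Applied to stationary solutions, part 1 classifies all STCMC cross sections of large area outside $S$. For the cones considered here this proves [KW1, Conjectures 6.1 and 6.2], without a stability assumption. The closest Riemannian result is the theorem of Chodosh–Eichmair [CE] on large stable CMC spheres. We also show that in the Schwarzschild lightcone the flow converges for every area (Proposition 6.1), and that the Main Theorem fails without the energy condition (Proposition 6.2).

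On a general cone, (1.1) has no evident gradient structure, and its leading part is invariant under the non-compact Möbius group. The main task is to rule out concentration. We write the surface as a graph $r=\omega$ and measure concentration by
$$z=\frac1{4\pi\rho^3}\int_{\mathbb S^2}\omega^3\,d\hat\mu .$$
Up to scaling, this is the time component of the $4$-vector of Wolff [Wo2] and Cederbaum–Cortier–Sakovich [CCS]. The evolution of $z$ has two main terms.

The first has a sign by the sharp Gagliardo–Nirenberg inequality of Del Pino–Dolbeault [DD]. Carlen–Carrillo–Loss [CCL] use the same inequality in a related way along a fast diffusion flow.

The second is proportional to the Hawking energy. This has no sign at any given time, but we show that its time average is uniformly positive. For this we use the monotonicity formula of Ludvigsen–Vickers [LV] and Bergqvist [Be], in the form given by Mars–Soria [MS].

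When $z$ is large, these two terms dominate all errors, including those from the strong field region. Every solution therefore becomes almost round. The Bondi energy-momentum then drives it to the rest frame, much as in Struwe's flow for the Nirenberg problem [St].

Section 2 sets up the equation and the sharp inequality. Section 3 contains estimates valid for all cross sections. The flow is studied in Section 4 and its limits in Section 5. Section 6 gives two examples and some open questions, and the Appendix collects the parabolic estimates.

## 2 Preliminaries

Let $\hat\gamma$ be the unit round metric on $\mathbb S^2\subset\mathbb R^3$, and let $x=(x_1,x_2,x_3)$ be the position vector. Unless indicated otherwise, $\nabla$, $\Delta$, $\operatorname{div}$ and all norms refer to $\hat\gamma$. We write
$$\langle F\rangle=\frac1{4\pi}\int_{\mathbb S^2}F\,d\hat\mu,\qquad \|F\|^2_{H^1}=\langle F^2+|\nabla F|^2\rangle .$$

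For $\vec a\in\mathbb R^3$ put $a_0=\sqrt{1+|\vec a|^2}$ and $y_{\vec a}=a_0-\vec a\cdot x$. The metrics $y_{\vec a}^{-2}\hat\gamma$ are exactly the unit round metrics conformal to $\hat\gamma$. The Hessian of $y_{\vec a}$ is pure trace, and $\langle y_{\vec a}^{-3}\rangle=a_0$.

### 2.1 Null geometry in luminosity gauge

Let $\mathcal N$ be a smooth null hypersurface with spherical cross sections, and identify its space of generators with $\mathbb S^2$. We use the conventions of [KW1]. For a cross section, $L$ is the null normal with $\overline g(\underline L,L)=2$. The null second fundamental forms are $\underline\chi$ and $\chi$, with traces $\underline\theta$ and $\theta$, and $\zeta=\frac12\overline g(\overline\nabla\underline L,L)$. Then
$$\vec{\mathcal H}=-\tfrac12\theta\underline L-\tfrac12\underline\theta L,\qquad \mathcal H^2=\underline\theta\theta .$$

We assume that $\mathcal N$ is a *null cone*, that is, $\underline\theta>0$. The *luminosity distance* $r$ is defined by writing the area element of cross sections as $r^2d\hat\mu$. It increases strictly along generators. We put $s=\log r$ and choose $\underline L=\partial_s$, so that $\underline\theta=2$. Raychaudhuri's equation then reads
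$$\overline\nabla_{\underline L}\underline L=(1+q)\underline L,\qquad q:=\tfrac12\big(|\mathring{\underline\chi}|_\gamma^2+\overline{\mathrm{Ric}}(\underline L,\underline L)\big).$$

Quantities on the level sets of $r$ carry a subscript $r$. We write $\gamma_r=r^2h_r$ and set
$$A=h_r^{-1},\qquad b=2A\zeta_r,\qquad V=\tfrac14r^2\mathcal H_r^2 .$$
A cross section is a graph $s=w(x)$. We always write $\omega=e^w$, so the area radius $\rho$ satisfies $\rho^2=\langle\omega^2\rangle$.

**Lemma 2.1.** *On the graph of $w$, the density $P[w]:=\frac14e^{2w}\mathcal H^2$ and the form $\zeta$ are*
$$P[w]=V-\operatorname{div}(A\nabla w)-q|\nabla w|_A^2-b\cdot\nabla w,\tag{2.1}$$
$$\zeta=\zeta_r-\tfrac12(\partial_sh_r)(A\nabla w,\cdot)+q\,dw,\tag{2.2}$$
*where all coefficients are evaluated at $(x,w(x))$.*

*Proof.* The graph has tangent vectors $\partial_I+w_I\underline L$, metric $\gamma=e^{2w}h_r$, and null normal
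$$L=L_r-|dw|_\gamma^2\,\underline L-2\gamma^{IJ}w_J\partial_I .$$
Since $\underline\chi=\gamma+\frac12r^2\partial_sh_r$, the definition of $\zeta$ gives (2.2).

Extend $s$ off $\mathcal N$ so that $L_r(s)=0$. Then
$$\gamma^{IJ}\overline\nabla^2s(\partial_I,\partial_J)=\tfrac12\theta_r,\qquad \overline\nabla^2s(\partial_I,\underline L)=-\zeta_r(\partial_I),\qquad \overline\nabla^2s(\underline L,\underline L)=-1-q .$$
Also $\vec{\mathcal H}(s)=-\frac12\theta+|dw|^2_\gamma$. The identity $\Delta_\gamma w=\operatorname{tr}_\Sigma\overline\nabla^2s+\vec{\mathcal H}(s)$ becomes
$$\tfrac12\theta=\tfrac12\theta_r-\Delta_\gamma w-q|dw|_\gamma^2-2\gamma^{-1}(\zeta_r,dw).$$
Multiplying by $e^{2w}$ gives (2.1). ∎

In this notation the Hawking energy is $m_H=\frac\rho2(1-\langle P[w]\rangle)$.

### 2.2 Asymptotically flat null cones

We write $T=O_k(r^{-\alpha})$ if $T$ and its derivatives of order at most $k$ in $\nabla$ and $r\partial_r$ are bounded by $Cr^{-\alpha}$.

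**Definition 2.2.** A null cone is *asymptotically flat* if $r\to\infty$ along every generator and
$$h_r=\hat\gamma+\frac{\Xi}{r}+O_2(r^{-1-\varepsilon}),\qquad \zeta_r=\frac{\operatorname{div}\Xi}{2r}+O_1(r^{-1-\varepsilon}),$$
$$V=1-\frac{2M}{r}+O_1(r^{-1-\varepsilon}),\qquad \overline{\mathrm{Ric}}(\partial_s,\partial_s)=O_1(r^{-1-\varepsilon}).$$
Here $\varepsilon\in(0,1]$, $\Xi$ is a smooth trace-free symmetric tensor on $\mathbb S^2$, and $M$ is a smooth function. The *Bondi energy* and *momentum* are $E=\langle M\rangle$ and $\vec p=\langle Mx\rangle$.

**Remark 2.3.** These are the usual Bondi–Sachs expansions. The relation between $\zeta_r$ and $\Xi$ is the leading order of the Codazzi equation. In an asymptotically Schwarzschildean lightcone [KW1, Definition 2.10], the affine parameter and the luminosity distance differ by $O_3(r^{-1})$. Such a cone satisfies Definition 2.2 with $\Xi=0$, $M=m$ and $\varepsilon=1$.

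Inserting the expansions into (2.1) gives
$$P[u+\log\rho]=1-\Delta u-\rho^{-1}R_\rho[u],\tag{2.3}$$
where $R_\rho[u]=R^{(2)}_\rho(x,u)\cdot\nabla^2u+R^{(1)}_\rho(x,u,\nabla u)$. On bounded sets of their arguments, the coefficients $R^{(i)}_\rho$ converge in $C^1$, at rate $\rho^{-\varepsilon}$, to those of
$$R_\infty[u]=2Me^{-u}+\Xi\cdot\nabla^2e^{-u}.\tag{2.4}$$
On the same sets, $\rho\,\partial_\rho R_\rho^{(i)}=O(\rho^{-\varepsilon})$. Note that $R_\infty[-\log y_{\vec a}]=2My_{\vec a}$.

**Lemma 2.4.** *Definition 2.2 also holds with $\hat\gamma$ replaced by $y_{\vec a}^{-2}\hat\gamma$. The Bondi energy in this frame is $a_0E-\vec a\cdot\vec p$.*

*Proof.* Write $y=y_{\vec a}$. The new luminosity distance is $r'=yr$, and its level sets are the graphs $w=\log r'-\log y$. By (2.1) and (2.2), the expansions hold with $\Xi'=\Xi/y$ and $M'=y^3M$. Here one uses $\operatorname{div}'\Xi'=y^2\operatorname{div}\Xi'$. The new energy is $\langle M'y^{-2}\rangle=\langle My\rangle$. ∎

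### 2.3 A sharp inequality for the associated 4-vector

Del Pino–Dolbeault [DD, Theorem 1] prove that
$$\pi\int_{\mathbb R^2}g^6\le\int_{\mathbb R^2}g^4\int_{\mathbb R^2}|\nabla g|^2\tag{2.5}$$
for $g\in L^4\cap L^6$ with $\nabla g\in L^2$. Equality holds only for multiples, translates and dilates of $(1+|\cdot|^2)^{-1/2}$.

We need a version on the sphere. Inequalities of this type appear in Case [Ca] and Wang–Zhang [WZ]. We include a short derivation.

**Proposition 2.5.** *Every $g\in H^1(\mathbb S^2)$ satisfies*
$$\langle g^6\rangle\le\langle g^4\rangle\,\langle g^2+4|\nabla g|^2\rangle.$$
*If equality holds, $g\geq0$ and $\langle g^4\rangle=1$, then $g^2=1/y_{\vec a}$ for some $\vec a$.*

*Proof.* Let $y_\pm=1\pm x_3$. The sphere minus a pole, with the metric $y_\pm^{-2}\hat\gamma$, is the Euclidean plane. For $g_\pm=g\sqrt{y_\pm}$ we have
$$\int_{\mathbb R^2} g_\pm^4=4\pi\langle g^4\rangle,\qquad \int_{\mathbb R^2} g_\pm^6=4\pi\langle y_\pm g^6\rangle,$$
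$$\int_{\mathbb R^2}|\nabla g_\pm|^2=\pi\big\langle4y_\pm|\nabla g|^2+2\nabla g^2\cdot\nabla y_\pm+y_\mp g^2\big\rangle .$$
Add the two instances of (2.5) and use $y_++y_-=2$. In the case of equality, $g_+$ is extremal for (2.5), so $g^4\hat\gamma$ is round. ∎

For a positive function $\omega$ with $\rho^2=\langle\omega^2\rangle$, define
$$z=\rho^{-3}\langle\omega^3\rangle\ge1,\qquad D(\omega)=\Big\langle\omega+\frac{|\nabla\omega|^2}{\omega}\Big\rangle .$$
Proposition 2.5 says that $D(\omega)\ge\rho z$. The curvature of the cone will force us to shift $\omega$ by a constant. The next lemma controls the resulting loss.

**Lemma 2.6.** *Let $K\ge0$ and $\nu=\langle\omega\rangle/\rho\in(0,1]$. Then*
$$D(\omega+K)\ge\rho z\Big(1-\frac{2K\nu}\rho-\frac{K^2}{\rho^2}\Big),\tag{2.6}$$
$$D(\omega+K)\ge\frac{\rho z}{1-\nu^2/4}\Big(1-6\sqrt{\frac{2/\nu+K/\rho}{z}}\Big).\tag{2.7}$$

*Proof.* Proposition 2.5 gives $D(\omega+K)\ge\rho^3z/(\rho^2+2K\nu\rho+K^2)$, and (2.6) follows.

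For (2.7), let $l=2\rho/\nu$ and $g=(\sqrt{\omega+K}-\sqrt{l+K})_+$. Then $\langle g^2+4|\nabla g|^2\rangle\le D(\omega+K)$.

Since $\langle\omega1_{\omega>l}\rangle\le\rho^2/l=\nu\rho/2$, we have $\langle\omega1_{\omega\le l}\rangle\ge\nu\rho/2$. Hence $\langle\omega^21_{\omega\le l}\rangle\ge\nu^2\rho^2/4$. As $g^2\le\omega1_{\omega>l}$, we obtain
$$\langle g^4\rangle\le\rho^2(1-\nu^2/4).$$

Finally, $g^6\ge\omega^3-6\sqrt{l+K}\,\omega^{5/2}$ by convexity, and $\langle\omega^{5/2}\rangle\le\rho^{5/2}z^{1/2}$ by Cauchy–Schwarz. Now apply Proposition 2.5 to $g$. ∎

## 3 A-priori estimates for arbitrary cross sections

In Sections 3–5 and the Appendix, $\mathcal N$ is an asymptotically flat null cone along which the dominant energy condition holds. Further, $S=\{s=w_S\}$ is a cross section with $\mathcal H^2<0$. A cross section lies *outside* $S$ if $w\ge w_S$.

Choose $\delta,c_0>0$ such that the graphs of $w_S-d$, for $0\le d\le2\delta$, lie in $\mathcal N$ and satisfy $\mathcal H^2\le-4c_0$. Let
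$$\mathcal N_0=\{s\ge w_S-\delta\}.$$
On $\mathcal N_0$, the function $r$ has a positive lower bound $r_0$, the tensor $A$ is uniformly positive definite, and
$$A-\hat\gamma^{-1}=O_2(r^{-1}),\qquad V-1,\ b=O_1(r^{-1}),\qquad 0\le q=O_1(r^{-1-\varepsilon}).\tag{3.1}$$

Unless stated otherwise, constants depend only on $\mathcal N$ and $S$. For a cross section of $\mathcal N_0$ we put $\iota=\langle\omega^{-1}\rangle$. Then $1/\rho\le\iota\le1/r_0$, the lower bound being Jensen's inequality.

### 3.1 The dominant energy condition

**Proposition 3.1.** *There are a constant $c_1>0$ and a smooth function $\psi$ on $\mathcal N_0$, with $1\le\psi\le1+C/r$, such that every cross section of $\mathcal N_0$ satisfies*
$$\langle\psi P[w]\rangle\le1-c_1\iota .\tag{3.2}$$

*Proof.* Let $S'$ be the graph of $w_S-2\delta$. Let $\ell$ be the affine parameter along the generators with $\ell=0$ and $\partial_s\ell=1$ on $S'$. Then $\partial_s^2\ell=(1+q)\partial_s\ell$. By (3.1), both $\ell$ and $\partial_s\ell$ are comparable to $r$ on $\mathcal N_0$. Moreover,
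$$0\le\partial_s(\partial_s\ell-\ell)=q\,\partial_s\ell\le Cr^{-\varepsilon},$$
so $1\le\partial_s\ell-\ell\le C$. Thus $\psi:=\partial_s\ell/\ell$ has the stated bounds.

Given $w$, put $\ell_w(x)=\ell(x,w(x))$. The generator $\underline L'=\ell_w\partial_\ell$ is geodesic, and its flow carries $S'$ to the graph of $w$ in unit time. Let $L'$, $\theta'$, $\zeta'$ be the associated quantities on the leaves of this flow, and let $\lambda$ be its parameter. The variation formula for $\theta'$ and the Gauss–Bonnet theorem give [MS, Lemma 1]
$$\frac d{d\lambda}\int\theta'\,d\mu=8\pi+\int\big(\mathrm{Ein}(\underline L',L')-2|\zeta'|_\gamma^2\big)\,d\mu .$$
Since $\underline L'$ and $L'$ have opposite time orientations, the right-hand side is at most $8\pi$.

On the graph of $w$ we have $\underline L'=\psi^{-1}\partial_s$, so $\theta'd\mu=2\psi P[w]\,d\hat\mu$. On $S'$ we have $\underline L'=\ell_w\partial_s$. Integrating over $\lambda\in[0,1]$ yields
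$$\langle\psi P[w]\rangle\le1+\big\langle \ell_w^{-1}P[w_S-2\delta]\big\rangle .$$
This implies (3.2), because $S'$ is trapped and $\ell_w\le C\omega$. ∎

It is essential below that $\psi$ does not depend on the cross section, and that (3.2) needs no sign condition on $\mathcal H^2$.

**Corollary 3.2.** *We have $E>|\vec p|$.*

*Proof.* For $w=\log(\rho/y_{\vec a})$ and large $\rho$ we have $P[w]>0$. Hence $\langle P[w]\rangle\le1-c_1a_0/\rho$. By (2.3), letting $\rho\to\infty$ gives $2(a_0E-\vec a\cdot\vec p)\ge c_1a_0$. As $\vec a$ is arbitrary, $E-|\vec p|\ge c_1/2$. ∎

By Lemma 2.4, there is a frame that minimizes the Bondi energy, and in it $\vec p=0$. This is the *Bondi rest frame*, and we work in it from now on. Thus
$$\langle M\rangle=m>0,\qquad\langle Mx\rangle=0,\tag{3.3}$$
where $m$ is the Bondi mass.

### 3.2 Weighted integrals of the spacetime mean curvature

**Lemma 3.3.** *Let $\phi=\phi(s)$ be piecewise smooth and continuous. On every cross section of $\mathcal N_0$,*
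$$\langle\phi P[w]\rangle=\big\langle\phi V+(\phi'-q\phi)|\nabla w|_A^2\big\rangle-\langle\phi\,b\cdot\nabla w\rangle .$$
*If $\phi$ is bounded, then $|\langle\phi\,b\cdot\nabla w\rangle|\le C\big\langle\int_w^\infty|\phi(s)|e^{-s}ds\big\rangle$.*

*Proof.* The identity follows from (2.1) by integration by parts. For the estimate, let $Z(x,s)=-\int_s^\infty\phi\,b\,ds'$. The divergence of $Z(x,w(x))$ is $\phi\,b\cdot\nabla w+(\operatorname{div}Z)(x,w)$. Integrate this and use (3.1). ∎

Fix $\beta>0$ with $q\le\beta/r$ on $\mathcal N_0$, and set
$$\phi_0=e^{-\beta/r},\qquad\phi_1=re^{-\beta/r}.$$

**Proposition 3.4.** *There is $K>0$ such that every cross section of $\mathcal N_0$ satisfies*
$$\langle P[w]\rangle\le1+C\iota,\qquad\langle\phi_0P[w]\rangle\ge1-C\iota,\tag{3.4}$$
$$\langle\phi_1P[w]\rangle\ge D(\omega+K)-C.\tag{3.5}$$

*Proof.* The bounds (3.4) follow from Lemma 3.3, since $q\ge0$ and $\phi_0'-q\phi_0\ge0$.

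For (3.5), note that $\phi_1'-q\phi_1\ge\phi_1$. By (3.1),
$$\phi_1V\ge r-C,\qquad|\phi_1b|\le C,\qquad\phi_1A\ge\max(2c,r-C)\,\hat\gamma^{-1}$$
for some $c>0$. Estimating $|\phi_1b\cdot\nabla w|\le c|\nabla w|^2+C$, we get
$$\langle\phi_1P[w]\rangle\ge\big\langle\omega+\max(c,\omega-C')|\nabla w|^2\big\rangle-C .$$

For large $K$ we have $\max(c,r-C')\ge r^2/(r+K)$ for all $r>0$. Indeed, for $r\geq 2C'$ this holds once $K\ge2C'$, and for $r\le2C'$ once $K\ge4C'^2/c$. This gives (3.5). ∎

## 4 Area preserving null mean curvature flow

The flow (1.1) preserves $\rho$. We put
$$u=w-\log\rho,\qquad\tau=t/\rho^2,\qquad f=\langle P[w]\rangle=1-2m_H/\rho,$$
and from now on a prime denotes $d/d\tau$. Then (1.1) becomes
$$u_\tau=f-e^{-2u}P[w],\qquad\langle e^{2u}\rangle=1 .\tag{4.1}$$
This is a quasilinear parabolic equation whose non-local term depends only on $w$ and $\nabla w$. It has a unique smooth solution for a short time, cf. [KW1, Section 4].

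This section is devoted to the following theorem.

**Theorem 4.1.** *There is $\rho_0$ such that for each $\rho\ge\rho_0$ there is exactly one STCMC cross section $\Sigma_\rho=\{s=\log\rho+u_\rho\}$ outside $S$ with area radius $\rho$. Every solution of APNMCF that starts outside $S$ with area radius $\rho$ exists for all time and satisfies*
$$\|u(t)-u_\rho\|_{C^j}\le C_je^{-4mt/\rho^3}\qquad\text{for all }j,$$
*where $C_j$ depends on the initial surface. Moreover, $\|u_\rho\|_{C^2}\to0$ as $\rho\to\infty$.*

Throughout, a *solution* means a solution of (4.1) that starts outside $S$. We assume that $\rho$ exceeds a constant depending only on $\mathcal N$ and $S$.

If $\phi$ and $\Phi$ are functions on $\mathcal N_0$ with $\partial_s\Phi=r^2\phi$, then (4.1) gives
$$\big(\rho^{-2}\langle\Phi\rangle\big)'=f\rho^{-2}\langle\phi\,\omega^2\rangle-\langle\phi P[w]\rangle.\tag{4.2}$$

### 4.1 Long-time existence

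We first show that the Hawking energy is positive on average.

**Proposition 4.2.** *There is $c_2>0$ such that, on every time interval $I$ during which a solution lies in $\mathcal N_0$,*
$$f\le C,\qquad\int_I|f|\,d\tau\le C\Big(|I|+\frac1\rho\Big),\qquad\int_I(f-1)\,d\tau\le\frac{C-c_2|I|}\rho .$$

*Proof.* The first bound is contained in (3.4).

Apply (4.2) with $\phi=\phi_0$ and with $\phi=\psi$. Both weights are $1+O(r^{-1})$, so we may take $\Phi=r^2/2+O(r)$. Let $B_0$ and $B_1$ be the two corresponding quantities $\rho^{-2}\langle\Phi\rangle-\frac12$. Since $\langle\omega\rangle\le\rho$, we have $|B_i|\le C/\rho$. By (3.4) and (3.2),
$$B_0'\le(1-\sigma_0)f-1+C\iota,\qquad B_1'\ge(1+\sigma_1)f-1+c_1\iota,$$
with functions $0\le\sigma_i(\tau)\le C/\rho$.

The first inequality gives $(1-\sigma_0)(1-f)\le C\iota-B_0'$. Since $(f-1)_+\le C\iota$, we also have $(1-\sigma_0)|f-1|\le C\iota-B_0'$. Hence
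$$\int_I|f-1|\le C\int_I\iota+\frac C\rho .$$
As $\iota\le1/r_0$, the second claim follows.

The inequality for $B_1$ gives $f-1\le B_1'-c_1\iota+\sigma_1|f-1|$. Therefore
$$\int_I(f-1)\le\frac C\rho-\Big(c_1-\frac C\rho\Big)\int_I\iota .$$
As $\iota\ge1/\rho$, the third claim holds with $c_2=c_1/2$. ∎

**Proposition 4.3.** *Every solution exists for all time and stays in $\mathcal N_0$.*

*Proof.* Let $[0,T)$ be the maximal interval on which the solution exists and lies in the interior of $\mathcal N_0$. Put $d(\tau)=\max(w_S-w)$, so that $d(0)\le0$.

Suppose $d\ge0$. At a point where the maximum is attained, the surface touches the graph of $w_S-d$ from outside. By (2.1) it has $\mathcal H^2\le-4c_0$ there. Since $w_\tau=f-\frac14\rho^2\mathcal H^2$, we get $d'\le|f|-c_0\rho^2$ at almost every such time.

We integrate this over an interval $I$ that starts at a zero of $d$ and on which $d\geq0$. Proposition 4.2 gives
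$$d\le C/\rho+(C-c_0\rho^2)|I|\le\delta/2 .$$

At a maximum of $u$ we have $u\ge0$ and $P[w]\ge V\ge-C$, so $u_\tau\le C$. If $T$ were finite, $u$ would therefore be bounded on $[0,T)$. Lemma A.3 and bootstrapping would then extend the solution beyond $T$. ∎

### 4.2 Decay of concentration

**Proposition 4.4.** *There is a constant $z_0$, depending only on $\mathcal N$ and $S$, such that every solution satisfies $z(\tau)\le z_0$ for $\tau\ge C\rho\,(1+\log z(0))$.*

*Proof.* Let $\Phi_1(r)=\int_0^r\bar r^2e^{-\beta/\bar r}d\bar r$, and set
$$Y=3\rho^{-3}\langle\Phi_1(\omega)\rangle,\qquad\Gamma=\rho^{-1}D(\omega+K)-z .$$
Both $Y$ and $\rho^{-3}\langle\phi_1\omega^2\rangle$ lie between $z-C/\rho$ and $z$. By (4.2) and (3.5),
$$\tfrac13Y'\le fY-z-\Gamma+C(1+|f|)/\rho .$$
Since $z/2\le Y\le z$, we obtain
$$\tfrac13(\log Y)'\le f-1-\frac\Gamma Y+\frac{C(1+|f|)}{\rho Y}.\tag{4.3}$$

Let $\nu_0=c_2/(16K)$, and recall $\nu=\langle\omega\rangle/\rho$ from Lemma 2.6. There are two cases.

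- If $\nu\le\nu_0$, then (2.6) gives $\Gamma\ge-c_2z/(4\rho)$ for large $\rho$.
- If $\nu>\nu_0$ and $\rho\ge K$, then (2.7) gives $\Gamma\ge0$ as soon as $z$ exceeds a constant $z_1=z_1(\nu_0)$.

In both cases, $Y\ge z_1$ implies $-\Gamma/Y\le c_2/(2\rho)$.

Now integrate (4.3) over an interval $I=[\tau_1,\tau_2]$ on which $Y\ge z_1$, and use Proposition 4.2. After enlarging $z_1$, we find
$$\tfrac13\log\frac{Y(\tau_2)}{Y(\tau_1)}\le\frac1\rho\Big(C-\frac{c_2}2|I|+\frac C{z_1}|I|\Big)\le\frac1\rho\Big(C-\frac{c_2}4|I|\Big).$$
So $Y$ falls below $z_1$ within the stated time, and afterwards it never exceeds $z_1e^{C/\rho}$. We may take $z_0=2z_1$. ∎

Let $\mathcal R=\{-\log y_{\vec a}:a_0\le z_0\}$. This is a compact family of round spheres.

**Proposition 4.5.** *Let $\eta>0$. If $\rho$ is large in terms of $\eta$, every solution satisfies $\operatorname{dist}_{C^2}(u(\tau),\mathcal R)<\eta$ for all large $\tau$.*

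*Proof.* Otherwise there are solutions $u_n$, with $\rho_n\to\infty$, that violate the inequality at arbitrarily late times.

*Step 1: the solutions come close to $\mathcal R$.* Once $z\le z_0$, we have $\frac12\le Y\le z_0$, and $\Gamma\ge-C/\rho$ by (2.6). Integrating (4.3) over an interval of length $\lfloor\rho\rfloor$ gives $\int|\Gamma|\le C$. Hence $\int|\Gamma|\le C/\rho$ on some unit interval, which we translate to $[0,1]$. Along a subsequence, $\Gamma_n(\tau)\to0$ for almost every $\tau\in[0,1]$.

Fix such a $\tau$, and let $g_n^2=(\omega_n+K)/\rho_n$. Then
$$\langle g_n^4\rangle\to1,\qquad\langle g_n^6\rangle=z_n+o(1),\qquad\langle g_n^2+4|\nabla g_n|^2\rangle=z_n+o(1).$$
So $(g_n)$ is bounded in $H^1$ and precompact in $L^6$. Every limit point $g$ gives equality in Proposition 2.5. Therefore $g^2=1/y_{\vec a}$ with $a_0\le z_0$, and in particular $g^2\ge1/(2z_0)$.

By dominated convergence, the measure of $\{u_n<-\log(4z_0)\}$ in $\mathbb S^2\times[0,1]$ tends to zero. Lemmas A.1 and A.2 now bound $|u_n|$ uniformly on $[\frac12,1]$. Lemma A.3 bounds $u_n$ in $C^{2,\alpha}$ on $[\frac34,1]$. Hence $\operatorname{dist}_{C^2}(u_n(\tau_*),\mathcal R)\to0$ for some $\tau_*\in(\frac34,1)$.

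*Step 2: they stay close.* Let $\tau_n>\tau_*$ be the first time at which the distance equals $\eta$. The functions $u_n$ are uniformly bounded on $[\frac12,\tau_n]$. By Lemma A.3 and (2.3), a subsequence of $u_n(\tau_n+\cdot)$ converges in $C^2$, locally uniformly in time, to a solution of normalized Ricci flow,
$$u_\tau=1-e^{-2u}(1-\Delta u).$$
The limit is bounded in $C^{2,\alpha}$ and satisfies $\langle e^{2u}\rangle=1$, $\langle e^{3u}\rangle\le z_0$ and $\operatorname{dist}_{C^2}(u(0),\mathcal R)=\eta$. It is defined either on some $[-T,0]$ with $u(-T)\in\mathcal R$, or on $(-\infty,0]$.

Onofri's inequality [On] states that $\mathcal L(u)=\langle|\nabla u|^2+2u\rangle\ge0$ when $\langle e^{2u}\rangle=1$, with equality exactly for $u=-\log y_{\vec a}$. Along the limit flow,
$$\mathcal L'=-2\langle e^{2u}u_\tau^2\rangle .$$
In the first case, $\mathcal L$ vanishes at time $-T$. In the second, $\mathcal L$ is bounded, so $u$ converges to a metric of curvature one along a sequence $\tau\to-\infty$, and $\mathcal L\to0$ along it.

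In both cases $\mathcal L(u(0))=0$. Thus $u(0)\in\mathcal R$, a contradiction. ∎

**Proposition 4.6.** *Let $\eta>0$. If $\rho$ is large in terms of $\eta$, every solution satisfies $\|u(\tau)\|_{C^2}<\eta$ for all large $\tau$.*

*Proof.* We have $\langle e^u(1-\Delta u)\rangle=D(e^u)\ge z$ and $f=1-\rho^{-1}\langle R_\rho[u]\rangle$. So (4.1) and (2.3) give
$$\tfrac13z'=fz-D(e^u)+\rho^{-1}\langle e^uR_\rho[u]\rangle\le\rho^{-1}\big\langle(e^u-z)R_\rho[u]\big\rangle.\tag{4.4}$$

Let $\eta_1>0$ be small. At each late time, $u$ is $\eta_1$-close in $C^2$ to some $-\log y_{\vec a}\in\mathcal R$. Put $\eta_2=\eta_1+\rho^{-\varepsilon}$. Then $z=a_0+O(\eta_2)$, and by (2.4) and (3.3),
$$\big\langle(e^u-z)R_\rho[u]\big\rangle=\big\langle2M(1-a_0y_{\vec a})\big\rangle+O(\eta_2)=-2m(z^2-1)+O(\eta_2).$$
Hence $\limsup_{\tau\to\infty}z^2\le1+C\eta_2$. It follows that $|\vec a|^2\le C\eta_2$ at all late times, which proves the claim. ∎

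### 4.3 Exponential convergence

In this subsection and in Section 5, $o(1)$ denotes a quantity that is small when $\rho$ is large and $\|u\|_{C^2}$ is small. Define
$$G(u)=P[u+\log\rho]-\langle P[u+\log\rho]\rangle e^{2u}.$$
The flow is $e^{2u}u_\tau=-G(u)$. Integrating $G(u)=0$ shows that the small zeros of $G$ are exactly the STCMC surfaces of area radius $\rho$ with small $u$.

The coefficient $R^{(2)}_\rho(x,u(x))$ is bounded in $C^1$. So the linearization $DR_\rho$ is bounded from $H^1$ to $H^{-1}$ and from $H^2$ to $L^2$. In both operator norms,
$$DG(u)=-(\Delta+2)+o(1).\tag{4.5}$$

To control the kernel of $\Delta+2$, let $\xi_i=x_i-\nabla x_i\cdot\nabla u$. Integration by parts gives $\langle\xi_ie^{2u}\rangle=0$. The Kazdan–Warner identity [KaW] states that $\langle\xi_i(1-\Delta u)\rangle=0$. Therefore
$$\langle\xi\,G(u)\rangle=-\rho^{-1}F(u),\qquad F(u):=\langle\xi\,R_\rho[u]\rangle\in\mathbb R^3.\tag{4.6}$$

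By (2.4), $DF(u)=\mathcal F+o(1)$ as maps $H^1\to\mathbb R^3$, where
$$\mathcal F_iv=-\big\langle x_i(2Mv+\Xi\cdot\nabla^2v)\big\rangle-2\langle M\,\nabla x_i\cdot\nabla v\rangle .$$
Since $x_ix_j+\nabla x_i\cdot\nabla x_j=\delta_{ij}$ and $\Xi\cdot\nabla^2x_j=0$, we have
$$\mathcal F(\vec c\cdot x)=-2m\,\vec c\qquad\text{for all }\vec c\in\mathbb R^3.\tag{4.7}$$
The kernel of $\Delta+2$ is spanned by the $x_i$, and $m>0$. Consequently,
$$\|v\|_{H^1}\le C\big(\|(\Delta+2)v\|_{H^{-1}}+|\mathcal Fv|\big)\qquad\text{for all }v\in H^1.\tag{4.8}$$

*Proof of Theorem 4.1.* By Propositions 4.3 and 4.6, the solution exists for all time, and we may assume $\|u\|_{C^2}=o(1)$. Let $v=u_\tau$. Then $\sup|v|=o(1)$ and $\langle e^{2u}v\rangle=0$.

Let $k=\langle e^{2u}v\,\xi\rangle\in\mathbb R^3$, and let $v_\perp$ be the projection of $v$ onto the spherical harmonics of degree at least two. Then
$$\|v-3k\cdot x-v_\perp\|_{H^1}\le o(1)\big(|k|+\|v_\perp\|_{H^1}\big).$$
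By (4.6), $k=\rho^{-1}F(u)$. Differentiating in time and using (4.7), we get
$$\rho k'=-6mk+o(1)|k|+O(\|v_\perp\|_{H^1}).$$

Next, $v_\tau=-e^{-2u}DG(u)v-2v^2$. By (4.5), this differs from $(\Delta+2)v$ by $o(1)\|v\|_{H^1}$ in $H^{-1}$. Since $-\langle v_\perp(\Delta+2)v_\perp\rangle\ge\frac47\|v_\perp\|^2_{H^1}$, we obtain
$$\langle v_\perp^2\rangle'\le-\|v_\perp\|_{H^1}^2+o(1)|k|^2 .$$

Put $\mathcal G=\rho|k|^2+B\langle v_\perp^2\rangle$. Choosing first the constant $B$ and then $\rho$ large, we find
$$\mathcal G'\le-10m|k|^2-\tfrac B2\|v_\perp\|^2_{H^1}\le-\frac{10m}\rho\,\mathcal G .$$
So $u_\tau$ decays in $L^2$ like $e^{-5m\tau/\rho}$. For fixed $\rho$, the solution is bounded in every $C^j$ by Lemma A.3 and bootstrapping. Interpolation gives convergence in $C^j$, at the stated rate, to a zero $u_\rho$ of $G$ with $\|u_\rho\|_{C^2}=o(1)$.

It remains to prove uniqueness. Any STCMC cross section outside $S$ with area radius $\rho$ is a stationary solution. By Proposition 4.6 it has $\|u\|_{C^2}=o(1)$. It is a zero of $G$, and by (4.6) also of $F$.

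Let $v$ be the difference of two such zeros. Integrating $DG$ and $DF$ along the segment between them gives
$$\|(\Delta+2)v\|_{H^{-1}}+|\mathcal Fv|\le o(1)\|v\|_{H^1}.$$
By (4.8), $v=0$. ∎

## 5 STCMC surfaces from infinity to the horizon

Recall from [KW1, Definition 3.8] that a cross section is *strictly stable* if there is $c>0$ such that $\int vJ(v)\,d\mu\ge c\int v^2d\mu$ whenever $\int v\,d\mu=0$. Here $J(v)$ is the variation of $\mathcal H^2$ in the direction $v\,\underline\theta^{-1}\underline L$.

**Theorem 5.1.** *For $\rho_0$ large, the surfaces $\Sigma_\rho$, $\rho\ge\rho_0$, are strictly stable and form a smooth foliation of the exterior of $\Sigma_{\rho_0}$. Moreover, $m_H(\Sigma_\rho)\to m$.*

*Proof.* Differentiating (4.6) at $u=u_\rho$ gives
$$\langle\xi\,DG\,v\rangle=-\rho^{-1}DF\,v.\tag{5.1}$$
If $DG\,v=0$, then also $DF\,v=0$, and (4.5) and (4.8) give $v=0$. As $DG:C^{2,\alpha}\to C^{0,\alpha}$ has index zero, it is invertible. By the implicit function theorem and uniqueness, $u_\rho$ depends smoothly on $\rho$.

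Let $\dot u=\rho\,\partial_\rho u_\rho$. Differentiating $G=0$ and $F=0$ in $\rho$ gives $DG\,\dot u=O(\rho^{-1})$ in $C^0$ and $DF\,\dot u=o(1)$. By (4.8), $\|\dot u\|_{H^1}=o(1)$. Then (4.5) gives $\|\dot u\|_{H^2}=o(1)$, and so $\sup|\dot u|=o(1)$. Hence
$$\rho\,\partial_\rho(\log\rho+u_\rho)=1+\dot u>0,$$
and the surfaces foliate. By (2.3), $m_H(\Sigma_\rho)=\frac12\langle R_\rho[u_\rho]\rangle\to m$.

For stability, consider the form $Q(v_1,v_2)=\langle v_1\,DG\,v_2\rangle$ on the space of functions with $\langle e^{2u}v\rangle=0$. On this space $\int vJ(v)\,d\mu=8\pi Q(v,v)$, and
$$Q(v_1,v_2)=\langle\nabla v_1\cdot\nabla v_2-2fe^{2u}v_1v_2\rangle-\rho^{-1}\langle v_1\,DR_\rho v_2\rangle .$$
Thus $Q$ is symmetric up to $O(\rho^{-1})$ on $H^1$.

The space contains the $\xi_i$. Write $v=\vec c\cdot\xi+\tilde v$ with $\langle\tilde vx\rangle=0$, and note that $|\langle\tilde v\rangle|\le o(1)\|\tilde v\|_{H^1}$. By (5.1), (4.7) and (4.5),
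$$Q(v,v)\ge\frac{2m-o(1)}\rho|\vec c|^2-\frac C\rho|\vec c|\,\|\tilde v\|_{H^1}+\frac12\|\tilde v\|_{H^1}^2\ge\frac c\rho\|v\|_{H^1}^2 .\qquad∎$$

**Remark 5.2.** Suppose that $\mathcal N$ is also asymptotically Schwarzschildean. By uniqueness, the $\Sigma_\rho$ are the leaves constructed in [KW1, Theorem 5.2]. So every STCMC cross section outside $S$ of large area lies in the a-priori class of [KW1], whether or not it is assumed stable. These are the conclusions of [KW1, Conjectures 6.1 and 6.2]. The conjectures are stated without an energy condition or a trapped cross section, and we do not prove them in that generality.

**Theorem 5.3.** *There is a connected set of STCMC cross sections outside $S$, all with $\mathcal H^2>0$, that contains every $\Sigma_\rho$, $\rho\geq\rho_0$, and whose $C^2$-closure contains a cross section $\Sigma_*$ with $\mathcal H^2=0$. Every area larger than $|\Sigma_*|$ is attained in this set.*

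*Proof.* We first show that the STCMC cross sections outside $S$ with $\mathcal H^2\ge0$ and $\rho\le\rho_0$ form a compact set in $C^2$.

Such a surface has $P[w]=f\omega^2/\rho^2\ge0$, so $f\le1$ by (3.2). By (3.5),
$$D(\omega+K)\le\rho z+C .$$
Since $\rho\geq r_0$ and $\nu\ge r_0/\rho_0$, inequality (2.7) now bounds $z$. Lemmas A.1 and A.3, applied at a fixed scale to the stationary solution, bound $w$ in $C^{2,\alpha}$. This proves compactness.

Write $P[w]=-A\cdot\nabla^2w+P_1(x,w,\nabla w)$, and let
$$\mathcal U=\{(w,\lambda)\in C^{1,\alpha}\times\mathbb R:\ w>w_S,\ \lambda>0\}.$$
Define $T_\rho(w,\lambda)=(\tilde w,\ \lambda+\langle e^{2w}\rangle-\rho^2)$, where $\tilde w$ solves
$$-A(x,w)\cdot\nabla^2\tilde w+\tilde w=w+\lambda e^{2w}-P_1(x,w,\nabla w).$$
This map is compact by Schauder theory. Its fixed points are the STCMC surfaces with area radius $\rho$ and $\mathcal H^2=4\lambda$.

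At $\rho=\rho_0$ there is exactly one fixed point. It is non-degenerate because $DG$ is injective, so its index is $\pm1$. At the area radius $\rho_S$ of $S$ there is none, since $w>w_S$.

Let $\mathcal C$ be the component of the fixed point set in $\mathcal U\times[\rho_S,\rho_0]$ that contains $\Sigma_{\rho_0}$. If $\mathcal C$ were compact, homotopy invariance of the Leray–Schauder degree [LeS] would force it to reach $\rho=\rho_S$. So its closure, which is compact, contains a point with $(w,\lambda)\in\partial\mathcal U$.

A surface that touches $S$ from outside has $\mathcal H^2<0$ at the point of contact. Hence this boundary point has $\lambda=0$, and we take it as $\Sigma_*$. The union of $\mathcal C$ with the foliation is the required set. The last claim follows from connectedness. ∎

## 6 Examples and outlook

Consider the cone $\{v=0\}$, $r\in(0,\infty)$, in the metric
$$-\big(1-2\mu(r)/r\big)dv^2+2\,dv\,dr+r^2\hat\gamma .$$
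Here $P[w]=1-\Delta w-2\mu(\omega)/\omega$. If $W$ satisfies $dW/dr=-2\mu/r^2$, then $P$ is the gradient of
$$\mathcal E(w)=\big\langle\tfrac12|\nabla w|^2+w+W(\omega)\big\rangle .$$
Onofri's inequality gives
$$\mathcal E(w)\ge\log\rho+\langle W(\omega)\rangle.\tag{6.1}$$

**Proposition 6.1.** *In the Schwarzschild lightcone $\mu\equiv m>0$, every solution of APNMCF, of any area, exists for all time and converges smoothly and exponentially to $\{r=\rho\}$.*

*Proof.* Take $W=2m/r$. Then $\mathcal E'=-\langle e^{2u}u_\tau^2\rangle\le0$. By (6.1), $\iota$ and $f=1-2m\iota$ stay bounded.

At a minimum of $w$ we have $w_\tau\ge f-\rho^2\omega^{-2}(1-2m/\omega)$. This is positive when $\omega$ is small, so $\omega$ stays bounded away from zero. Long-time existence follows as in Proposition 4.3.

Since $R_\rho[u]=2me^{-u}$ and $\langle e^{-u}\rangle\ge1$, inequality (4.4) gives
$$z'\le-\frac{6m}\rho(z-1).$$
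Lemmas A.1 and A.3 and bootstrapping now bound $u$ in every $C^j$. Finally, $z-1=\langle(e^u-1)^2(e^u+\frac12)\rangle$, so interpolation completes the proof. ∎

The next example shows that the energy condition is needed. A failure of uniqueness was expected in [KW2], by analogy with Brendle–Eichmair [BE].

**Proposition 6.2.** *There is a null cone that agrees with the Schwarzschild lightcone of mass $m>0$ outside $\{1<r<2\}$ and has the following property. For every large $\rho$, there are at least two STCMC cross sections of area radius $\rho$ outside a fixed trapped sphere.*

*Proof.* Choose a smooth function $W$ that equals $2m/r$ outside $(1,2)$ and is so negative inside that
$$\big\langle W\big(1/(1-x_3)\big)\big\rangle<0 .$$
Put $\mu=-\frac12r^2\,dW/dr$.

For $\vec a=(0,0,\sqrt{\rho^2-1})$, the functions $\omega=\rho/y_{\vec a}\ge\frac12$ give equality in (6.1). They converge pointwise to $1/(1-x_3)$ as $\rho\to\infty$. So for large $\rho$, the infimum of $\mathcal E$ at area radius $\rho$ is less than $\log\rho$.

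Since $W\ge2m/r-C$, inequality (6.1) bounds $\iota$ on $\{\mathcal E<\log\rho\}$, uniformly in $\rho$. As $-\log\iota\le\langle w\rangle\le\log\rho$, minimizing sequences are bounded in $H^1$. By the Moser–Trudinger inequality a minimizer exists, and it is a smooth STCMC surface.

The minimizer has $\langle W(\omega)\rangle<0$, so it meets $\{1<r<2\}$. It therefore differs from the STCMC surface $\{r=\rho\}$.

The bound on $\iota$ gives $\mathcal H^2\ge-C$. At a minimum of $\omega$ we have $\mathcal H^2\le4\omega^{-2}(1-2\mu/\omega)$, so $\omega$ has a positive lower bound independent of $\rho$. Both surfaces thus lie outside a fixed small sphere, which is trapped. ∎

We leave three questions open. First, on a general cone we do not know whether the flow converges at intermediate areas, or when the family of Theorem 5.3 is a foliation. Second, the trapped cross section cannot simply be omitted, since in the Minkowski lightcone the limit is not determined by the area. It would be interesting to find a substitute for the lightcone of a point. Third, Theorem 4.1 shows that the foliation can be recovered from arbitrary initial surfaces, but we have not studied the convergence of the center of mass proposed in [KW1, Section 6].

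## A Appendix – Parabolic estimates

Let $w$ be a smooth solution of APNMCF in $\mathcal N_0$. Let $\varrho$ be any scale so large that
$$A\ge\tfrac12\hat\gamma^{-1},\qquad q\le\tfrac12,\qquad V\ge0,\qquad|b|\le1\qquad\text{on }\{r\ge\varrho\}.$$
With $u=w-\log\varrho$ and $\tau=t/\varrho^2$, the flow reads
$$u_\tau=f-e^{-2u}P[w],\qquad f=\langle P[w]\rangle/\langle e^{2u}\rangle .$$
In Section 4 we use $\varrho=\rho$. The constants below may depend on $\Lambda$, but not on $\varrho$. We use the iterations of Moser and De Giorgi on the intervals $I_j=[\frac12-2^{-j-1},1]$.

**Lemma A.1.** *If $f\le\Lambda$ and $\langle e^{3u}\rangle\le\Lambda$ on $[0,1]$, then $u\le C$ on $[\frac12,1]$.*

*Proof.* Let $U=\max(e^u,1)$ and $p\ge1$. Lemma 3.3 with $\phi=U^p-1$ gives
$$\langle\phi P[w]\rangle\ge\Big\langle1_{u>0}\,e^{pu}\Big(\frac p4|\nabla u|^2-|\nabla u|\Big)\Big\rangle\ge\frac1{2p}\langle|\nabla U^{p/2}|^2\rangle-2\langle U^p\rangle .$$
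Hence $\Phi=\frac{U^{p+2}-1}{p+2}-\frac{U^2-1}2$ satisfies
$$\langle\Phi\rangle'+\frac1{2p}\langle|\nabla U^{p/2}|^2\rangle\le C\langle U^{p+2}\rangle .$$
Moreover, $0\le\Phi\le U^{p+2}\le(p+2)(\Phi+U^2)$ and $\langle U^2\rangle\le1+\Lambda$.

Take $p=2^j$ and $X_j=\int_{I_j}\langle U^{p+2}\rangle\ge\frac12$. Integrating from a suitable time in $I_j\setminus I_{j+1}$, we obtain
$$\sup_{I_{j+1}}\langle U^{p+2}\rangle+\int_{I_{j+1}}\|U^{p/2}\|^2_{H^1}\le C4^jX_j .$$
The embedding $W^{1,1}\subset L^2$, applied to $U^{p+1}$, gives
$$\langle U^{2p+2}\rangle\le C\langle U^{p+2}\rangle\,\|U^{p/2}\|^2_{H^1}.$$
So $X_{j+1}\le C16^jX_j^2$, and therefore $X_j\le(CX_0)^{2^j}$. Since $X_0\le1+\Lambda$, letting $j\to\infty$ proves the claim. ∎

**Lemma A.2.** *For all $k,\Lambda\ge0$ there is $\mu_*>0$ with the following property. If $\int_0^1|f|\le\Lambda$ and $\{u<-k\}$ has measure at most $\mu_*$ in $\mathbb S^2\times[0,1]$, then $u\ge-k-2\Lambda-1$ on $[\frac12,1]$.*

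*Proof.* Put $\Theta(\tau)=\int_0^\tau f$ and $v=e^{2(u-\Theta)}$. Then
$$v_\tau=-2e^{-2\Theta}P[w].\tag{A.1}$$
For $0<\kappa\le1$ let $g=(\kappa-v)_+$. At a fixed time, $g$ is a bounded non-increasing function of $w$. Lemma 3.3 and $q\ge0$ give
$$\langle gP[w]\rangle\le C\langle1_{g>0}\rangle-c\langle1_{g>0}\,v|\nabla u|^2\rangle .$$
On $\{g>0\}$ we have $|\nabla g|^2=4v^2|\nabla u|^2\le4v|\nabla u|^2$. Therefore
$$\langle g^2\rangle'+c\langle|\nabla g|^2\rangle\le C\langle1_{g>0}\rangle .$$

Let $\kappa_j=\frac12(1+2^{-j})e^{-2k-2\Lambda}$ and $g_j=(\kappa_j-v)_+$. Let $\mu_j$ be the measure of $\{v<\kappa_j\}$ in $\mathbb S^2\times I_j$, so that $\mu_0\le\mu_*$. As in the previous proof,
$$\sup_{I_{j+1}}\langle g_j^2\rangle+\int_{I_{j+1}}\|g_j\|_{H^1}^2\le C2^j\mu_j .$$
We have $\langle g_j^4\rangle\le C\langle g_j^2\rangle\|g_j\|^2_{H^1}$, and $g_j\ge2^{-j-2}\kappa_0$ on $\{v<\kappa_{j+1}\}$. Hence
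$$\mu_{j+1}\le C\kappa_0^{-4}64^j\mu_j^2 .$$
If $\mu_*$ is small, then $\mu_j\to0$. So $v\ge\kappa_0/2$ on $[\frac12,1]$, which implies the claim. ∎

**Lemma A.3.** *If $|u|\le\Lambda$ on $[0,T]$ and $\int_0^T|f|\le\Lambda$, then $u$ is bounded in $C^{2+\alpha,1+\alpha/2}(\mathbb S^2\times[\frac T2,T])$. The exponent $\alpha$ and the bound depend only on $\Lambda$, $T$, $\mathcal N$ and $S$.*

*Proof.* Equation (A.1) has the form
$$v_\tau=\operatorname{div}\big(\tilde A(x,\tau,v)\nabla v\big)+\tilde B,\qquad|\tilde B|\le C(1+|\nabla v|^2).$$
Here $\tilde A=e^{-2\Theta}v^{-1}A$ is uniformly elliptic, with bounded derivatives in $x$ and $v$, by (3.1). For bounded solutions of such equations, $v$ and $\nabla v$ satisfy interior Hölder estimates [LSU, Chapter V, Theorems 1.1 and 3.1]. These estimates do not involve time derivatives of the coefficients.

Since $\langle P[w]\rangle=\langle V-q|\nabla u|_A^2-b\cdot\nabla u\rangle$, the function $f$ is then bounded. So $\Theta$ is Lipschitz, and $u$, $\nabla u$ and $f$ are Hölder continuous. The Schauder estimates complete the proof. ∎

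## References

[Be] G. Bergqvist, On the Penrose inequality and the role of auxiliary spinor fields, *Class. Quantum Grav.* 14 (1997).

[BE] S. Brendle, M. Eichmair, Large outlying stable constant mean curvature spheres in initial data sets, *Invent. Math.* 197 (2014).

[CCL] E. Carlen, J. A. Carrillo, M. Loss, Hardy–Littlewood–Sobolev inequalities via fast diffusion flows, *Proc. Natl. Acad. Sci. USA* 107 (2010).

[Ca] J. S. Case, A Yamabe-type problem on smooth metric measure spaces, *J. Differential Geom.* 101 (2015).

[CCS] C. Cederbaum, J. Cortier, A. Sakovich, On the center of mass of asymptotically hyperbolic initial data sets, *Ann. Henri Poincaré* 17 (2016).

[CS] C. Cederbaum, A. Sakovich, On center of mass and foliations by constant spacetime mean curvature surfaces for isolated systems in General Relativity, *Calc. Var. PDE* 60 (2021).

[CE] O. Chodosh, M. Eichmair, Global uniqueness of large stable CMC spheres in asymptotically Schwarzschild 3-manifolds, *Duke Math. J.* 171 (2022).

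[Ch] B. Chow, The Ricci flow on the 2-sphere, *J. Differential Geom.* 33 (1991).

[DD] M. Del Pino, J. Dolbeault, Best constants for Gagliardo–Nirenberg inequalities and applications to nonlinear diffusions, *J. Math. Pures Appl.* 81 (2002).

[Ha] R. Hamilton, The Ricci flow on surfaces, *Contemp. Math.* 71 (1988).

[HY] G. Huisken, S.-T. Yau, Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature, *Invent. Math.* 124 (1996).

[KaW] J. Kazdan, F. Warner, Curvature functions for compact 2-manifolds, *Ann. of Math.* 99 (1974).

[KW1] K. Kröncke, M. Wolff, Foliations of asymptotically Schwarzschildean lightcones by surfaces of constant spacetime mean curvature, *Math. Ann.* 394 (2026); arXiv:2412.17563.

[KW2] K. Kröncke, M. Wolff, On the uniqueness of surfaces of constant spacetime mean curvature in asymptotically Schwarzschildean lightcones, arXiv:2607.11411.

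[LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[LS] B. Lambert, J. Scheuer, Foliation of null cones by surfaces of constant spacetime mean curvature near MOTS, arXiv:2603.23083.

[LeS] J. Leray, J. Schauder, Topologie et équations fonctionnelles, *Ann. Sci. École Norm. Sup.* 51 (1934).

[LV] M. Ludvigsen, J. Vickers, An inequality relating total mass and the area of a trapped surface in general relativity, *J. Phys. A* 16 (1983).

[MS] M. Mars, A. Soria, On the Penrose inequality along null hypersurfaces, *Class. Quantum Grav.* 33 (2016); arXiv:1511.06242.

[On] E. Onofri, On the positivity of the effective action in a theory of random surfaces, *Comm. Math. Phys.* 86 (1982).

[RS] H. Roesch, J. Scheuer, Mean curvature flow in null hypersurfaces and the detection of MOTS, *Comm. Math. Phys.* 390 (2022).

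[St] M. Struwe, A flow approach to Nirenberg's problem, *Duke Math. J.* 128 (2005).

[WZ] G. Wang, M. Zhang, The sharp curl-Sobolev inequality, arXiv:2607.23827.

[Wo1] M. Wolff, Ricci flow on surfaces along the standard lightcone in the 3+1-Minkowski spacetime, *Calc. Var. PDE* 62 (2023).

[Wo2] M. Wolff, A De Lellis–Müller type estimate on the Minkowski lightcone, *Calc. Var. PDE* 63 (2024).
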